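\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Sym{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{\textsc{Non-meromorphy of $\ell$-adic moment zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
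\maketitle

\begin{abstract}
\noindent
We answer a question of Wan by showing that the analogue of Dwork's unit root conjecture fails at every prime $\ell$ different from the characteristic. We determine the smooth proper families for which it holds in all weights, and the weights in which it holds for all families.
\end{abstract}

\tableofcontents

\section{Introduction}

The variation of the number of points in a family of varieties over a finite field of characteristic $p$ is recorded by a sequence of rational functions, the moment zeta functions. They satisfy congruences modulo the powers of any prime $\ell$, and so they have $\ell$-adic limits. For $\ell=p$ the limits are Dwork's unit root zeta functions. Dwork conjectured that these are meromorphic on the $p$-adic plane. Wan proved this in all integral weights, and in all weights when the $p$-rank is at most one \cite{Wan99,Wan00}.

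For $\ell\neq p$ the limits are analytic on the open unit disc. Wan asked whether they continue to the closed unit disc or to the whole plane. He pointed out that in non-integral weights this is open even for a non-trivial family of elliptic curves; see the subsection on $\ell$-adic moment zeta functions in \cite{WanLectures}. We show that the answer is negative for every smooth proper family with infinite monodromy. We also find all weights in which the answer is positive for every family.

Our starting point is that the traces in the Grothendieck--Lefschetz formula are periodic in the weight $k$ modulo powers of $\ell$. As a result, the number of Frobenius eigenvalues in an isolated disc is an $\ell$-adically continuous function of $k$. Meromorphy forces the limit of this number to be a rational integer. We construct families in which Frobenius imitates the Casimir operator. For them, the number in question is an explicit quasi-polynomial in $k$.

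\subsection{The main theorems}

Let $f:X\to Y$ be a morphism of separated schemes of finite type over $\F_q$, and fix a prime $\ell\neq p$. For $k,n\geq1$, put
\[
M_k(n)=\sum_{y\in Y(\F_{q^n})}\#f^{-1}(y)(\F_{q^{nk}}),
\qquad
Z_k(f,T)=\exp\Bigl(\sum_{n\geq1}M_k(n)\frac{T^n}{n}\Bigr).
\]
A \emph{weight} is an element $\kappa\in\Zh$. Its component in $\Z_\ell$ is denoted by $\kappa_\ell$. The $\ell$-adic moment zeta function of weight $\kappa$ is the coefficientwise limit
\[
\zeta_\kappa(f,T)=\lim_{k\to\kappa}Z_k(f,T)\in1+T\Z_\ell[\![T]\!],
\]
taken over positive integers $k$; see Section~\ref{sec:moments}. It depends only on $\kappa_\ell$ and on the class of $\kappa$ modulo an integer determined by $f$. These are the two coordinates of Wan's weight space.

We call a power series \emph{meromorphic} if it is a quotient of two power series over $\C_\ell$ that converge on the closed unit disc. This is weaker than each of the continuation properties in Wan's question.

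In the first theorem the family is fixed.

\begin{theorem}\label{thm:family}
Suppose that $f$ is smooth and proper, and that $Y$ is smooth and geometrically connected.
\begin{enumerate}
\item If every $R^if_*\Q_\ell$ has finite geometric monodromy, then $\zeta_\kappa(f,T)$ is rational for every $\kappa\in\Zh$.
\item Otherwise, there is an $m\geq1$ such that the set
\[
\{\kappa_\ell \mid \kappa\in m\Zh \text{ and } \zeta_\kappa(f,T) \text{ is meromorphic}\}\subset m\Z_\ell
\]
is countable. For a non-isotrivial family of elliptic curves, this holds with $m=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The congruences that define $\zeta_\kappa$, and its rationality for positive integers $\kappa$, are due to Wan \cite{WanLectures}. We know of no earlier result on its continuation in non-integral weights. Elliptic curves have $p$-rank at most one, so their $p$-adic limits are meromorphic in all weights \cite{Wan00}. Theorem~\ref{thm:family} shows that the opposite happens for $\ell\neq p$.

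One cannot always take $m=1$, see Example~\ref{ex:twist}. We do not determine the countable exceptional set of an individual family.
\end{remark}

In the second theorem the weight is fixed, and there is no exceptional set.

\begin{theorem}\label{thm:weight}
Let $p\neq\ell$ be primes and let $\kappa\in\Zh$. The following statements about families over finite fields of characteristic $p$ are equivalent.
\begin{enumerate}
\item The series $\zeta_\kappa(f,T)$ is rational for every $f$.
\item The series $\zeta_\kappa(f,T)$ is meromorphic for every family $f$ of smooth plane curves over a smooth curve.
\item Either $\kappa\in\Z$ or $\kappa_\ell=0$.
\end{enumerate}
\end{theorem}

The main implication comes from the following more uniform statement.

\begin{theorem}\label{thm:uniform}
Let $d=3$ or let $d\geq4$ be even, and put $g=(d-1)(d-2)/2$. Let $s\geq1$. There is a family $f$ of smooth plane curves of degree $d$, over a smooth curve over a finite field of characteristic $p$, with the following property. If $\kappa_\ell\notin\ell^s\Z_\ell$ and $\zeta_\kappa(f,T)$ is meromorphic, then $8\kappa_\ell$ is a rational integer, and this integer is congruent to $8\kappa$ modulo $g\Zh$.
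\end{theorem}

\begin{remark}
Taking $d=3$, one family of elliptic curves gives a counterexample in all weights with $\kappa_\ell\notin\frac18\Z\cup\ell^s\Z_\ell$. Regarding a family over $\F_{p^a}$ as a family over $\F_p$ replaces $T$ by $T^a$. So counterexamples also exist over the prime field.
\end{remark}

\begin{remark}
Theorem~\ref{thm:uniform} is proved by twisting with Kummer sheaves and moving the branch points. Controlling Frobenius through the monodromy of such a family of twists is the method of Katz \cite{KatzTwisted}. Dehn twists are used to produce matrices over group rings in the study of Prym representations, as in \cite{Looijenga}. Here we need a single Frobenius element with a prescribed behaviour on infinitely many sheaves at once.
\end{remark}

\section{Moments and their limits}\label{sec:moments}

\subsection{Periodicity}

A \emph{divisor} will be a finite sum $\mu=\sum_i m_i[\gamma_i]$ with $m_i\in\Z$ and $\gamma_i\in\C_\ell$. For a function $Q$ we write $\mu(Q)=\sum_im_iQ(\gamma_i)$. For a set $D$ we write $\mu(D)=\sum_{\gamma_i\in D}m_i$.

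A sequence indexed by $n\geq1$ is a \emph{Lefschetz sequence} if it equals $\mu(x^n)$ for a divisor $\mu$ supported on $|x|=1$. If $|\gamma|=1$, then $n\mapsto\gamma^n$ extends continuously to $\Zh$. In particular, for such a divisor,
\begin{equation}\label{eq:return}
\mu(x^n)=\lim_{i\to\infty}\mu(x^{n+i!})\qquad\text{for all }n\in\Z.
\end{equation}
For any constructible $\overline\Q_\ell$-sheaf $\mathcal F$ on $Y$, the Grothendieck--Lefschetz trace formula shows that
\[
\sum_{y\in Y(\F_{q^n})}\Tr(F_y\,|\,\mathcal F_{\bar y})
\]
is a Lefschetz sequence. Here $F_y$ denotes the geometric Frobenius over $\F_{q^n}$.

The stalks of the sheaves $R^if_!\Q_\ell$ have bounded dimension. Hence all their Frobenius eigenvalues are units in one finite extension $E$ of $\Q_\ell$. For $\kappa\in\Zh$, define
\begin{equation}\label{eq:moment}
M_\kappa(n)=\sum_{y\in Y(\F_{q^n})}\sum_i(-1)^i\sum_\alpha\alpha^\kappa,
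\end{equation}
where $\alpha$ runs over the eigenvalues of $F_y$ on $(R^if_!\Q_\ell)_{\bar y}$, with multiplicity. For positive integers $\kappa$ this agrees with the earlier definition.

\begin{lemma}\label{lem:periodic}
Let $r\geq1$. Modulo $\ell^r$, the number $M_\kappa(n)$ is periodic in $\kappa$, with a period independent of $n$. For fixed $\kappa$, it is also periodic in $n$.
\end{lemma}

\begin{proof}
The order of $(\cO_E/\ell^r)^\times$ is a period in $\kappa$. For the second statement we may therefore assume that $\kappa=k$ is a positive integer. The $k$-th power sum is an integral polynomial in the elementary symmetric functions. So $\sum_\alpha\alpha^k$ is the trace function of a virtual sheaf, and $M_k(n)$ is a Lefschetz sequence. Such a sequence is periodic modulo $\ell^r$.
\end{proof}

It follows that $\zeta_\kappa(f,T)$ exists and equals $\exp(\sum_nM_\kappa(n)T^n/n)$.

\begin{proposition}\label{prop:dichotomy}
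The following are equivalent: $\zeta_\kappa(f,T)$ is meromorphic; $\zeta_\kappa(f,T)$ is rational; $M_\kappa(n)$ is a Lefschetz sequence.
\end{proposition}

\begin{proof}
It suffices to show that the first condition implies the last. By Weierstrass preparation, $\zeta_\kappa=Ru$. Here $u$ is a unit of the Tate algebra $\C_\ell\langle T\rangle$, and $R$ is a rational function whose finite zeros and poles lie in the closed unit disc. They lie on $|T|=1$, because $\zeta_\kappa\in1+T\Z_\ell[\![T]\!]$.

Taking logarithmic derivatives gives $M_\kappa(n)=\mu(x^n)+a_n$, where $\mu$ is supported on $|x|=1$ and $a_n\to0$. By Lemma~\ref{lem:periodic} and \eqref{eq:return}, we have $a_n=\lim_ia_{n+i!}=0$.
\end{proof}

\subsection{The rational cases}

\begin{lemma}\label{lem:rational}
If $\kappa\in\Z$ or $\kappa_\ell=0$, then $\zeta_\kappa(f,T)$ is rational for every $f$. Under the assumptions of Theorem~\ref{thm:family}(1), it is rational for every $\kappa$.
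\end{lemma}

\begin{proof}
After stratifying $Y$, each $R^if_!\Q_\ell$ is given by a representation $\sigma:\pi_1(Y)\to\mathrm{GL}_a(\Z_\ell)$. It suffices to show that $\gamma\mapsto\Tr\sigma(\gamma)^\kappa$ is a virtual character of $\pi_1(Y)$.

For $\kappa\in\Z$ this is clear, using the dual of $\sigma$ if $\kappa<0$. If $\kappa_\ell=0$, then $\alpha^\kappa$ is the $\kappa$-th power of the Teichm\"uller representative of $\alpha$. The sum of the Teichm\"uller lifts of the eigenvalues is a virtual character of $\mathrm{GL}_a(\F_\ell)$ by \cite[Theorem~1]{Green}. On a finite group, the Adams operation of weight $\kappa$ equals one of positive integral weight, and so it preserves virtual characters.

Finally, let $\sigma'$ be an irreducible $\overline\Q_\ell$-representation with finite geometric image, and let $\phi\in\pi_1(Y)$ have degree one. Some power of $\sigma'(\phi)$ centralizes the geometric image, and is therefore a scalar. Thus $\sigma'=\sigma_0\otimes c^{\deg}$, where $\sigma_0$ has finite image and $c$ is a unit. Then
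\[
\Tr\sigma'(\gamma)^\kappa=(c^\kappa)^{\deg\gamma}\Tr\sigma_0(\gamma)^\kappa
\]
is a virtual character. Apply this to the constituents of $\sigma$.
\end{proof}

\section{Proof of the main theorem for a fixed family}\label{sec:family}

\begin{notation}
In this section we keep the following conventions.
\begin{itemize}
\item The morphism $f$ is smooth and proper, and $Y$ is smooth and geometrically connected. By \cite[Corollaire~3.3.9]{WeilII}, the characteristic polynomials of Frobenius on $R^if_*\Q_\ell$ have integer coefficients, are independent of $\ell$, and are pure of weight $i$.
\item Fix an even $m\geq2$ such that $\alpha^m\in1+\ell^2\cO_E$ for all $\alpha\in\cO_E^\times$.
\item Put $\lambda(\alpha)=\log(\alpha^m)$ and $A=\lambda(\cO_E^\times)$. The kernel of $\lambda$ is the finite group of roots of unity in $E$. The group $A$ is torsion-free, so its group ring $E[A]$ is a domain.
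\item For $a\in\Z$, with the ranges of summation of \eqref{eq:moment}, put
\[
\Theta_{a,n}=\sum_{y\in Y(\F_{q^n})}\sum_i(-1)^i\sum_\alpha\alpha^a\,[\lambda(\alpha)]\in E[A].
\]
\end{itemize}
\end{notation}

\begin{lemma}\label{lem:hankel}
Suppose that the weights $\kappa\in a+m\Zh$ for which $\zeta_\kappa$ is meromorphic have uncountably many components $\kappa_\ell$. Then there is a finitely generated subgroup $A_0\subset A$ such that $\Theta_{a,n}\in E[A_0]$ for all $n$.
\end{lemma}

\begin{proof}
The map $[\lambda]\mapsto\exp(\lambda z)$ embeds $E[A]$ in the Tate algebra $E\langle z\rangle$, by linear independence of characters. For $\kappa\in a+m\Zh$, the value of $\Theta_{a,n}$ at $z=(\kappa_\ell-a)/m$ is $M_\kappa(n)$. Consider the Hankel determinants
\[
H_r=\det(\Theta_{a,i+j+1})_{0\leq i,j\leq r}.
\]
If $\zeta_\kappa$ is meromorphic, then by Proposition~\ref{prop:dichotomy} there is an $r_0$ such that all $H_r$ with $r\geq r_0$ vanish at the corresponding $z$. Some $r_0$ occurs for infinitely many $z\in\Z_\ell$. By Strassmann's theorem, $H_r=0$ for all $r\geq r_0$.

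By Kronecker's criterion, the sequence $\Theta_{a,n}$ eventually satisfies a linear recurrence over the fraction field of $E[A]$. The coefficients and the initial terms involve only finitely many elements of $A$. So all $\Theta_{a,n}$ lie in the fraction field of $E[A_0]$, for a finitely generated $A_0$. Since $E[A]$ is free over $E[A_0]$ on a set of coset representatives, they lie in $E[A_0]$.
\end{proof}

\begin{lemma}\label{lem:numberfield}
If all Frobenius eigenvalues of $R^if_*\Q_\ell$ lie in one number field $L$, then its geometric monodromy is finite.
\end{lemma}

\begin{proof}
Choose a prime $\ell'\neq p$ that splits completely in $L$. The characteristic polynomials of Frobenius split over $\Z_{\ell'}$. This is a closed condition. By Chebotarev's theorem, it therefore holds for every element of the monodromy group of $R^if_*\Q_{\ell'}$. Let $\mathfrak h$ be the Lie algebra of the geometric monodromy group, viewed as an $\ell'$-adic Lie group. Then every element of $\mathfrak h$ has its eigenvalues in $\Q_{\ell'}$, and the same is true in the adjoint representation.

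By \cite[1.3.9 and 3.4.13]{WeilII}, the sheaf is geometrically semisimple, and the Zariski closure of its geometric monodromy group has a semisimple Lie algebra. The algebra $\mathfrak h$ is an ideal of it, so it is semisimple. It is split, by the previous paragraph. If $\mathfrak h\neq0$, it therefore contains $\mathfrak{sl}_2(\Q_{\ell'})$. But for a non-square $c$, the element $\left(\begin{smallmatrix}0&1\\c&0\end{smallmatrix}\right)$ has the adjoint eigenvalue $2\sqrt c$. Hence $\mathfrak h=0$.

Thus $R^if_*\Q_{\ell'}$ becomes geometrically constant on a finite \'etale cover of $Y$. On this cover, $R^if_*\overline\Q_\ell$ has the same characteristic polynomials of Frobenius as a geometrically constant sheaf. By Chebotarev's theorem and geometric semisimplicity, it is geometrically constant too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Part (1) is contained in Lemma~\ref{lem:rational}. For (2), suppose that the set in question is uncountable, and apply Lemma~\ref{lem:hankel} with $a=0$. Two eigenvalues over $\F_{q^n}$ with the same image under $\lambda$ differ by a root of unity. By purity they occur in the same degree $i$, so there is no cancellation in $\Theta_{0,n}$.

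Hence all eigenvalues lie in the finitely generated group $\lambda^{-1}(A_0)$. They generate a finitely generated group of algebraic numbers, so they lie in one number field. By Lemma~\ref{lem:numberfield} all geometric monodromy groups are finite, a contradiction.

Now let $f$ be a non-isotrivial family of elliptic curves, so that $R^1f_*\Q_\ell$ has infinite geometric monodromy. The set $2\Zh$ is a finite union of cosets $a+m\Zh$ with $a$ even. Suppose that Lemma~\ref{lem:hankel} applies to one of them.

Let $\alpha$ be a Frobenius eigenvalue on $H^1$ of an ordinary fibre, with $\Q(\alpha)\neq\Q(i),\Q(\sqrt{-3})$. Every positive power of $\alpha$ generates $\Q(\alpha)$. So an eigenvalue over the same finite field that differs from $\alpha$ by a root of unity lies in $\Q(\alpha)$, and equals $\pm\alpha$. As $a$ is even, $[\lambda(\alpha)]$ occurs in $\Theta_{a,n}$. As before, all these $\alpha$ lie in one number field. The remaining eigenvalues lie in $\Q(\sqrt p,\mu_{24})$. This again contradicts Lemma~\ref{lem:numberfield}.
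\end{proof}

\section{Proof of the main theorem for a fixed weight}\label{sec:weight}

\begin{notation}
The following data are fixed until the end of the proof of Theorem~\ref{thm:uniform}.
\begin{itemize}
\item Let $d$, $g$ and $s$ be as in Theorem~\ref{thm:uniform}, and put $J=\{\pm1,\ldots,\pm g\}$.
\item Put $\Gamma=\Sp_{2g}(\Z)$. Let $*$ be the anti-involution of $\Q[\Gamma]$ given by $\gamma^*=\gamma^{-1}$.
\item A \emph{representation} is an algebraic representation of $\GSp_{2g}$ over $\Z_\ell$ on a finite free module. The standard one is $V$.
\item Put $e=2$ if $p\neq2$, and $e=3$ if $p=2$. The letter $\chi$ denotes a character of $\mu_e$ with values in $\Z_\ell[\mu_e]$.
\item A lattice defines a sup norm on its extension of scalars to $\C_\ell$. We write $\|\cdot\|$ for the operator norm.
\end{itemize}
\end{notation}

\subsection{Counting eigenvalues in a disc}

For $0<\varrho<1$, put $D_0=\{|x|\leq\varrho\}$ and $D_1=\{|x-1|\leq\varrho\}$. Their union is the set $\{|x^2-x|\leq\varrho\}$. The next lemma gives the obstruction to meromorphy.

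\begin{lemma}\label{lem:integrality}
Let $(\mu_k)$ be a sequence of divisors supported on $D_0\cup D_1$. Suppose that there is a divisor $\mu$ such that $\mu_k(Q)\to\mu(Q)$ for every polynomial $Q$. Then the integers $\mu_k(D_1)$ converge in $\Z_\ell$ to a rational integer.
\end{lemma}

\begin{proof}
Let $\gamma$ have multiplicity $c\neq0$ in $\mu$. Choose a polynomial $Q$ which is $1$ at $\gamma$ and vanishes on the rest of the support of $\mu$. Let $C$ bound $|Q|$ on the closed unit disc. For every $n$,
\[
|c|\,|\gamma^2-\gamma|^n=\lim_k\bigl|\mu_k\bigl(Q\cdot(x^2-x)^n\bigr)\bigr|\leq C\varrho^n.
\]
So $\mu$ is supported on $D_0\cup D_1$ as well. On this set, the polynomials $x^{\ell^n}$ converge uniformly to the indicator function of $D_1$. All multiplicities have absolute value at most $1$, so $\mu_k(D_1)\to\mu(D_1)\in\Z$.
\end{proof}

Call an operator $A$ an \emph{$n$-projector} if $\|(A^2-A)^n\|\leq|\ell|$. Its eigenvalues then lie in $D_0\cup D_1$, with $\varrho=|\ell|^{1/n}$. Its \emph{index} is the number of eigenvalues in $D_1$, counted with multiplicity. An idempotent is a $1$-projector whose index is its rank.

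\begin{lemma}\label{lem:perturb}
Let $P\in\C_\ell[x]$, $n\geq1$ and $C>0$. There is an $\eta>0$, independent of the lattice, with the following property. If $\|A\|\leq C$, $\|A'-A\|\leq\eta$ and $P(A)$ is an $n$-projector, then $P(A')$ is an $n$-projector of the same index.
\end{lemma}

\begin{proof}
On operators of norm at most $C$, the polynomial $(P^2-P)^n$ is Lipschitz, with a constant independent of the lattice. So we can choose $\eta\leq C$ such that $P(A+\tau(A'-A))$ is an $n$-projector for every $\tau\in\cO_{\C_\ell}$.

The coefficients of its characteristic polynomial are polynomials in $\tau$. They take integral values on $\cO_{\C_\ell}$, so they lie in $\cO_{\C_\ell}[\tau]$. For every $\tau$, the reduction of the characteristic polynomial has the form $x^a(x-1)^b$. Hence the reduced coefficients take only finitely many values on $\overline\F_\ell$, and they are constant. So $b$ does not depend on $\tau$.
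\end{proof}

\subsection{The Casimir operator}

Let $\pm e_1,\ldots,\pm e_g$ be the weights of $V$ for $\Sp_{2g}$, with the $e_i$ orthonormal. Order them so that half the sum of the positive roots is $\rho=\sum_i ie_i$. Normalize the Casimir element $\Omega\in U(\mathfrak{sp}_{2g}(\Q))$ so that it acts by $|\xi+\rho|^2-|\rho|^2$ on the irreducible representation of highest weight $\xi$.

\begin{lemma}\label{lem:adams}
For $k>2g$, there are representations $W_{j,k}$ and signs $\epsilon_{j,k}$, indexed by $j\in J$, such that
\[
\Tr(\gamma^k\,|\,V)=\sum_{j\in J}\epsilon_{j,k}\Tr(\gamma\,|\,W_{j,k})
\qquad\text{for }\gamma\in\GSp_{2g}(\Z_\ell).
\]
Each $W_{j,k}\otimes\Q_\ell$ is a non-trivial irreducible representation of $\Sp_{2g}$, on which $\Omega$ acts by $k^2+2jk$. Moreover, $W_{g,k}=\Sym^kV$ and $\epsilon_{g,k}=1$.
\end{lemma}

\begin{proof}
Let $a_\xi$ denote the alternating sum of the character $\xi$ over the Weyl group. On the maximal torus of $\Sp_{2g}$, we have
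\[
\Tr(\gamma^k\,|\,V)\,a_\rho=\sum_{i=1}^g(a_{\rho+ke_i}+a_{\rho-ke_i}).
\]
Since $|i\pm k|>g$, the weight $\rho\pm ke_i$ is regular and is not conjugate to $\rho$. By Weyl's character formula, $a_{\rho\pm ke_i}/a_\rho$ is, up to sign, the character of a non-trivial irreducible representation $W_{\pm i,k}$. The Casimir element acts on it by $|\rho\pm ke_i|^2-|\rho|^2=k^2\pm2ik$. The weight $\rho+ke_g$ gives $\Sym^kV$, with sign $+1$.

The element $-1$ acts on all these representations by $(-1)^k$. Extend them to $\GSp_{2g}$ by letting scalars act through their $k$-th powers, and choose models over $\Z_\ell$.
\end{proof}

\begin{lemma}\label{lem:casimir}
For every $\eta>0$, there is a $\delta\in\Q[\Gamma]$ with $\delta^*=\delta$ such that $\|\delta-\Omega\|\leq\eta$ on every representation.
\end{lemma}

\begin{proof}
Let $x_\alpha:\mathbb G_a\to\Sp_{2g}$ be a root subgroup over $\Z$, with tangent vector $X_\alpha$. On a representation $W$, the element $x_\alpha(c)$ acts by a polynomial $1+cX_\alpha+\cdots$ in $c$ with coefficients in $\mathrm{End}(W)$. Put $\delta_{\alpha,r}=\ell^{-r}(x_\alpha(\ell^r)-1)\in\Q[\Gamma]$. Then, on every $W$,
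\[
\|\delta_{\alpha,r}-X_\alpha\|\leq|\ell|^r,
\qquad
\|\delta_{\alpha,r}^*+X_\alpha\|\leq|\ell|^r.
\]
The $X_\alpha$ generate the Lie algebra, so $\Omega$ is a non-commutative polynomial in them with rational coefficients. Substitute $\delta_{\alpha,r}$ for $X_\alpha$ to obtain $\delta_r\in\Q[\Gamma]$. As $r\to\infty$, uniformly in $W$, the element $\delta_r$ tends to $\Omega$ and $\delta_r^*$ tends to the antipode of $\Omega$. The antipode fixes $\Omega$. So we can take $\delta=(\delta_r+\delta_r^*)/2$ with $r$ large.
\end{proof}

The next element will detect the components of $\kappa$ away from $\ell$.

\begin{lemma}\label{lem:torsion}
There is a $t\in\Gamma$ with $t^{2g}=1$ such that, for all positive integers $k\equiv a\pmod{2g}$,
\[
\Tr(t\,|\,\Sym^kV)-\Tr(t\,|\,\Sym^aV)=\frac{k-a}{g}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a root of unity of order $i\geq3$, and put $R=\Z[\xi+\xi^{-1}]$. Multiplication by $\xi$ on $\Z[\xi]\cong R^2$ has determinant $1$ over $R$. Let $\tau:R\to\Z$ be the last coordinate in the power basis. The form $\tau(xy)$ on $R$ is unimodular. So $\tau\circ\det$ is a unimodular symplectic form on $\Z[\xi]$, and $\xi$ preserves it.

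Let $t$ be the direct sum of these operators, one for each divisor $i\geq3$ of $2g$, and of the identity on a hyperbolic plane. Then
\[
\sum_{k\geq0}\Tr(t\,|\,\Sym^kV)x^k=\frac1{\det(1-xt)}=\frac{1+x}{(1-x)(1-x^{2g})}.
\]
For $k\geq1$, the coefficient of $x^k$ is $\lfloor k/2g\rfloor+\lfloor(k-1)/2g\rfloor+2$.
\end{proof}

\subsection{A family of cyclic covers}

Choose a Lefschetz pencil of plane curves of degree $d$ over $\overline\F_p$; one exists by \cite[XVII, 2.5]{SGA7}. Let $S$ be the spectrum of the ring of Witt vectors of $\overline\F_p$. Lift the two forms defining the pencil to $S$, and embed the Witt ring in $\C$.

An ordinary double point of a plane curve has invertible Hessian in every characteristic. So the critical locus of the lifted pencil is finite \'etale over $S$. Its image in $\mathbb P^1_S$ is a union of disjoint sections, one of which we take to be $\infty$. Let $U\subset\mathbb A^1_S$ be the complement of these sections, and let $\mathcal C\to U$ be the family of smooth curves.

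The pencil over $\C$ is again a Lefschetz pencil. By the theorem of Zariski and Lefschetz, it has the same monodromy group on $H^1$ as the universal smooth plane curve of degree $d$. This group is $\Gamma$, by \cite{Beauville} for even $d$ and classically for $d=3$. Applying a representation $W$ to the relative $H^1$ of $\mathcal C$ gives a lisse sheaf $\cW$ on $U$.

Let $B\subset U^4$ be the scheme of quadruples $b=(b_1,b_2,b_3,b_4)$ of distinct points. Let $\pi:\mathcal U\to B$ be the family of curves $U_b=U\setminus\{b_1,b_2,b_3,b_4\}$. The $e$-th roots of
\[
\varphi_b(x)=\frac{x-b_1}{x-b_2}\cdot\frac{x-b_3}{x-b_4}
\]
form a $\mu_e$-torsor over $\mathcal U$, with fibres $Y_b\to U_b$. Let $\cL_\chi$ be the associated sheaves of rank one. The special fibres of all these objects descend to a finite field containing $\mu_e$. We write $B_0$ for the resulting model of the special fibre of $B$.

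We use the following form of tame specialization; see \cite[XIII]{SGA1} and \cite[4.7.1]{KatzSommes}. Consider a regular integral base of generic characteristic zero on which $\ell$ is invertible. Let $\psi$ be the structure map of the complement of a relative normal crossings divisor in a smooth proper scheme over this base. Then $R^i\psi_*$ and $R^i\psi_!$ take lisse $\Z/\ell^r$-sheaves to lisse sheaves, and they commute with base change.

Applied to $\pi$, this shows that the sheaves $R^i\pi_!(\cW\otimes\cL_\chi)$ are lisse on $B$. Fix a base point $\beta\in B(\C)$, and put
\[
H(W,\chi)=H^1_c(U_\beta(\C),\cW\otimes\cL_\chi).
\]
This is a lattice, because $H^0_c$ of a local system on $U_\beta(\C)$ vanishes. It carries an action of $\pi_1(B(\C),\beta)$.

\begin{proposition}\label{prop:braid}
Let $\delta\in\Z[\Gamma]$ satisfy $\delta^*=\delta$. There is an $h\in\pi_1(B(\C),\beta)$ with the following property. For all $W$ and $\chi$, there are maps of lattices
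\[
I:(W\otimes\Z_\ell[\mu_e])^2\to H(W,\chi),
\qquad
R:H(W,\chi)\to(W\otimes\Z_\ell[\mu_e])^2
\]
such that
\[
IR=h+h^{-1}-2,\qquad RI=2u_\chi(\delta\oplus\delta).
\]
Here $u_\chi=0$ if $\chi=1$. Otherwise $u_\chi=u$, where $u=4$ if $e=2$ and $u=3$ if $e=3$.
\end{proposition}

\begin{proof}
We suppress the extension of scalars to $\Z_\ell[\mu_e]$. By Poincar\'e duality, we identify $H(W,\chi)$ with $H_1(U_\beta(\C),\cW\otimes\cL_\chi)$.

We may assume that $\beta_1,\ldots,\beta_4$ lie from left to right on a horizontal line, in a small disc $\Delta\subset U(\C)$. Trivialize $\cW$ on $\Delta$. Trivialize $\cL_\chi$ off the segments $[\beta_1,\beta_2]$ and $[\beta_3,\beta_4]$, using the principal $e$-th roots of the two factors of $\varphi_\beta$.

Let $c_0=\partial\Delta$. Let $c_1$, $c_2$ and $c_3$ be circles in $\Delta$, centred on the line, that enclose exactly $\{\beta_1,\beta_2\}$, $\{\beta_3,\beta_4\}$ and $\{\beta_2,\beta_3\}$. Take $c_1$ and $c_2$ disjoint, and orient all four circles anticlockwise.

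Our trivialization identifies the sections of $\cW\otimes\cL_\chi$ on $c_0$, $c_1$ and $c_2$ with $W$. Crossing either segment downwards multiplies a flat section by the same $e$-th root of unity $\omega$, which is $1$ exactly when $\chi=1$. So a section on $c_3$ equals some $w\in W$ on the upper half and $\omega w$ on the lower half. We identify this section with $w$.

For $0\leq a\leq3$, define $i_a:W\to H(W,\chi)$ by $i_a(w)=[c_a\otimes w]$. Define $r_a:H(W,\chi)\to W$ by intersection with $c_a$. The circles $c_0$, $c_1$ and $c_2$ are disjoint, and they bound a pair of pants on which the local system is trivialized. Hence
\begin{equation}\label{eq:pants}
i_0=i_1+i_2,\qquad r_0=r_1+r_2,\qquad r_ai_{a'}=0\quad\text{for }a,a'\in\{1,2\}.
\end{equation}
Also $r_3i_3=0$. The circle $c_3$ meets each of $c_1$ and $c_2$ once in each half, with opposite signs. If $\sigma$ is the sign of the upper intersection of $c_1$ with $c_3$, then
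\begin{equation}\label{eq:intersections}
r_3i_1=-r_3i_2=\sigma(1-\omega^{-1}),
\qquad
r_2i_3=-r_1i_3=\sigma(1-\omega).
\end{equation}

Rotating the interior of $c_a$ through a full turn is a loop in $B(\C)$. Its monodromy is the Dehn twist about $c_a$. The lift of this twist to the local system is the identity near $\infty$, since $\varphi_b(\infty)=1$, and hence everywhere outside $c_a$. The local system is trivial along $c_a$, so the lift is the identity inside $c_a$ too. Thus this loop, suitably oriented, acts by
\[
T_a=1+i_ar_a.
\]

Now let $\gamma\in\Gamma$. Keep the disc bounded by $c_1$ fixed. Move the disc bounded by $c_2$, by translations and dilations, along a loop in $U(\C)$ that avoids the first disc and has monodromy $\gamma$. This defines a loop $P_\gamma$ in $B(\C)$. On $c_1$, and on the moving circle $c_2$, both factors of $\varphi_b$ avoid the negative real axis throughout the motion. So $\cL_\chi$ is transported trivially on both circles. The sheaf $\cW$ is transported trivially on $c_1$ and by $\gamma$ on $c_2$. Therefore
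\[
P_\gamma T_0P_\gamma^{-1}=1+(i_1+i_2\gamma)(r_1+\gamma^{-1}r_2).
\]
By \eqref{eq:pants}, it follows that
\[
P_\gamma T_0P_\gamma^{-1}T_1^{-1}T_2^{-1}=1+i_1\gamma^{-1}r_2+i_2\gamma r_1.
\]
When operators of this form are multiplied, their nilpotent parts add. So there is a loop, independent of $W$ and $\chi$, that acts by $1+N$, where
\[
N=i_1\delta^*r_2+i_2\delta r_1,\qquad N^2=0.
\]
By \eqref{eq:intersections}, we have
\[
r_3Ni_3=(1-\omega)(1-\omega^{-1})(\delta^*+\delta)=2u_\chi\delta.
\]

Let $h$ be the loop acting by $T_3(1+N)$. Its inverse acts by $(1-N)(1-i_3r_3)$, and so
\[
h+h^{-1}-2=i_3r_3N+Ni_3r_3.
\]
Put $I(w,w')=i_3w+Ni_3w'$ and $R(y)=(r_3Ny,r_3y)$. The formula for $IR$ is clear. The formula for $RI$ follows from $N^2=0$ and $r_3i_3=0$.
\end{proof}

We now replace $h$ by a Frobenius element, for all representations at once.

\begin{lemma}\label{lem:frobenius}
Let $h\in\pi_1(B(\C),\beta)$ and $r\geq1$. There is a closed point $b\in B_0$ with the following property. For all $W$ and $\chi$, there is an isomorphism
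\[
H^1_c(U_b\otimes\overline\F_p,\cW\otimes\cL_\chi)\cong H(W,\chi)
\]
under which the Frobenius $F_b$ is congruent to $h$ modulo $\ell^r$.
\end{lemma}

\begin{proof}
Let $a$ be the number of punctures of $U$. The fibre of $\overline{\mathcal M}_{0,a+4}\to\overline{\mathcal M}_{0,a}$ over the corresponding $S$-point is a smooth compactification of $B$ with relative normal crossings boundary. By tame specialization for $R^0\psi_*$, a connected finite \'etale cover of $B$ has connected geometric fibres over $S$. So $\pi_1(B_{\overline\F_p})\to\pi_1(B)$ is surjective. Fix a path between the base points; it identifies the stalks of all lisse sheaves on $B$. We obtain an $h'\in\pi_1(B_{\overline\F_p})\subset\pi_1(B_0)$ that acts like $h$ on every $H(W,\chi)$.

Put $G=\GSp_{2g}(\Z/\ell^r)\times\mu_e$. Let $\mathcal R$ be the sheaf on $\mathcal U$ attached to the regular representation $(\Z/\ell^r)[G]$. The group $\pi_1(B_0)$ acts on the stalk of $R^1\pi_!\mathcal R$ through a finite quotient. By Chebotarev's theorem, there is a closed point $b$ such that a suitable conjugate of $F_b$ has the same image as $h'$ in this quotient.

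For any $W$ and $\chi$, the sheaf $(\cW\otimes\cL_\chi)/\ell^r$ comes from a $G$-module which is free over $\Z/\ell^r$. This module embeds in its coinduction from the trivial group, so the sheaf embeds in some $\mathcal R^c$. As $R^0\pi_!$ vanishes on lisse sheaves, we get injections
\[
R^1\pi_!(\cW\otimes\cL_\chi)/\ell^r
\hookrightarrow R^1\pi_!\bigl((\cW\otimes\cL_\chi)/\ell^r\bigr)
\hookrightarrow(R^1\pi_!\mathcal R)^c
\]
of sheaves on $B_0$. So $F_b$ and $h'$ agree on the first of them.
\end{proof}

\subsection{The counterexamples}

Let $t$ be as in Lemma~\ref{lem:torsion}, and put $\Sigma=\{\xi+\xi^{-1}\mid\xi^{2g}=1\}$. On any representation, $t+t^{-1}$ is diagonalizable over $\C_\ell$ with eigenvalues in $\Sigma$. For $v\in\Sigma$, let $n_v(k)$ be the multiplicity of $v$ on $\Sym^kV$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $K=\Z_\ell\setminus\ell^s\Z_\ell$. Throughout, $k$ is an integer larger than $2g$.

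\medskip\noindent\emph{Step 1: an element of the group ring.}
Choose $r_0$ such that $|\ell^{r_0}|<|2(j-j')z|$ for all $z\in K$ and all distinct $j,j'\in J$. For $z\in K$, the numbers
\[
\theta_z(j,v)=z^2+2jz+\ell^{r_0}v+\ell^{-1}\qquad(j\in J,\ v\in\Sigma)
\]
are then distinct and non-zero. Let $P_{z,v}$ be a polynomial which is $1$ at $\theta_z(g,v)$, and which vanishes at $0$ and at all the other $\theta_z(j,v')$. On $W_{j,k}$, consider the operator
\[
A_z=z^2+2jz+\ell^{r_0}(t+t^{-1})+\ell^{-1}.
\]
Its norm is at most $|\ell|^{-1}$. The operator $P_{z,v}(A_z)$ is an idempotent, of rank $n_v(k)$ if $j=g$ and of rank $0$ otherwise.

Let $\eta_z$ be given by Lemma~\ref{lem:perturb}, with $n=1$ and $C=|\ell|^{-1}$, for all the $P_{z,v}$ with $v\in\Sigma$. By compactness, there is a finite set $K_0\subset K$ such that the discs of radius $\eta_z$ about the points $z\in K_0$ cover $K$. By Lemma~\ref{lem:casimir}, there is a $\delta\in\Q[\Gamma]$ with $\delta^*=\delta$ such that, on every representation,
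\[
\bigl\|\delta-\bigl(\Omega+\ell^{r_0}(t+t^{-1})+\ell^{-1}\bigr)\bigr\|\leq\min_{z\in K_0}\eta_z.
\]
Let $z\in K_0$ and $|k-z|\leq\eta_z$. On $W_{j,k}$ we have $\Omega=k^2+2jk$, and hence $\|\delta-A_z\|\leq\eta_z$. So $P_{z,v}(\delta)$ is a $1$-projector on $W_{j,k}$. Its index is $n_v(k)$ if $j=g$, and $0$ otherwise.

\medskip\noindent\emph{Step 2: a monodromy element.}
Choose an integer $c\geq1$ with $c\delta\in\Z[\Gamma]$, and apply Proposition~\ref{prop:braid} to $c\delta$. Put
\[
L(x)=\frac{x+x^{-1}-2}{2cu},\qquad R'=\frac{R}{2cu}.
\]
Then $L(h)=IR'$. Moreover, $R'I=\delta\oplus\delta$ if $\chi\neq1$, and $R'I=0$ if $\chi=1$.

Let $z$, $v$ and $k$ be as in Step 1. Write $Q=P_{z,v}^2-P_{z,v}=xQ_1$. On $H(W_{j,k},\chi)$ we have
\[
Q(L(h))^n=I\cdot Q(R'I)^{n-1}Q_1(R'I)\cdot R'.
\]
Here $\|Q(R'I)\|\leq|\ell|$. The norms of $I$, $R'$ and $Q_1(R'I)$ are bounded independently of $j$, $k$ and $\chi$. There are only finitely many pairs $(z,v)$. So there is a single $n_0$ such that all the operators $P_{z,v}(L(h))$ are $n_0$-projectors.

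The operators $IR'$ and $R'I$ have the same non-zero eigenvalues, with multiplicities. Since $P_{z,v}(0)=0$, the index of $P_{z,v}(L(h))$ on $H(W_{j,k},\chi)$ is
\begin{equation}\label{eq:index}
\begin{cases}
2n_v(k)&\text{if }j=g\text{ and }\chi\neq1;\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\medskip\noindent\emph{Step 3: the family.}
Apply Lemma~\ref{lem:frobenius} to $h$, with $r$ large. On every $H(W,\chi)$ we then have
\[
\|L(h)\|\leq|2cu|^{-1},\qquad\|L(F_b)-L(h)\|\leq|2cu|^{-1}|\ell|^r.
\]
By Lemma~\ref{lem:perturb}, we can therefore choose $b$ such that $P_{z,v}(L(F_b))$ is an $n_0$-projector of index \eqref{eq:index}. This holds for all $z\in K_0$, all $v$, $j$ and $\chi$, and all $k$ with $|k-z|\leq\eta_z$.

Let $\F_q$ be the residue field of $b$. We take $f$ to be the pull-back of $\mathcal C$ to the curve $Y=Y_b$ over $\F_q$.

\medskip\noindent\emph{Step 4: the trace formula.}
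The group $H^2_c$ of $\cW_{j,k}\otimes\cL_\chi$ on the fibres of $\pi$ is torsion. Indeed, this can be checked over $\C$, where it is the module of coinvariants. If $\chi\neq1$, a small loop around $\beta_1$ acts by a non-trivial scalar. If $\chi=1$, we use that $\Gamma$ is Zariski dense in $\Sp_{2g}$ and that $W_{j,k}$ is non-trivial and irreducible.

Let $\mu_k$ be the divisor
\[
\mu_k=\sum_{j\in J}\epsilon_{j,k}\sum_\chi\sum_\gamma[\gamma],
\]
where $\gamma$ runs over the eigenvalues of $F_b$ on $H(W_{j,k},\chi)$. The direct image of the constant sheaf under $Y_b\to U_b$ is, rationally, the sum of the $\cL_\chi$. So Lemma~\ref{lem:adams} and the trace formula give
\begin{equation}\label{eq:trace}
M_k(n)=(1+q^{nk})\,\#Y(\F_{q^n})+\mu_k(x^n).
\end{equation}

\medskip\noindent\emph{Step 5: the limit.}
Suppose that $\kappa_\ell\in K$ and that $\zeta_\kappa(f,T)$ is meromorphic. Choose $z\in K_0$ with $|\kappa_\ell-z|\leq\eta_z$, and a positive integer $a\equiv\kappa\pmod{2g}$. Let $k$ run through a sequence that tends to $\kappa$ in $\Zh$. We may assume that $|k-z|\leq\eta_z$ and $k\equiv a\pmod{2g}$.

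By Proposition~\ref{prop:dichotomy}, $M_\kappa(n)$ is a Lefschetz sequence. So is $(1+q^{n\kappa})\#Y(\F_{q^n})$. Write their difference as $\mu(x^n)$. By \eqref{eq:trace} and Lemma~\ref{lem:periodic}, we have $\mu_k(x^n)\to\mu(x^n)$ uniformly in $n\geq1$. By \eqref{eq:return}, the convergence holds for all $n\in\Z$. Thus $\mu_k\to\mu$ on all Laurent polynomials.

Push these divisors forward along the Laurent polynomial $P_{z,v}\circ L$. By Step 3, the image of $\mu_k$ is supported on $D_0\cup D_1$, with $\varrho=|\ell|^{1/n_0}$. By \eqref{eq:index}, its mass on $D_1$ is $2(e-1)n_v(k)$. Since $2(e-1)$ divides $4$, Lemma~\ref{lem:integrality} shows that $4n_v(k)$ converges to a rational integer, for every $v\in\Sigma$.

We have $2\Tr(t\,|\,\Sym^kV)=\sum_vv\,n_v(k)$. As $t$ is a rational matrix, $n_v(k)$ depends only on the Galois orbit of the algebraic integer $v$. So this sum is an integral linear combination of the $n_v(k)$, with coefficients independent of $k$. Hence $8\Tr(t\,|\,\Sym^kV)$ converges to a rational integer. By Lemma~\ref{lem:torsion},
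\[
\frac{8(\kappa_\ell-a)}{g}\in\Z.
\]
So $8\kappa_\ell$ is an integer congruent to $8a$, and hence to $8\kappa$, modulo $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
By Lemma~\ref{lem:rational}, (3) implies (1), and clearly (1) implies (2). Assume (2), and suppose that $\kappa_\ell\neq0$. Choose $s$ with $\kappa_\ell\notin\ell^s\Z_\ell$. For any $i\geq1$, apply Theorem~\ref{thm:uniform} with $d=2i+2$, so that $g=i(2i+1)$. It shows that $a=8\kappa_\ell$ is an integer and that $a\equiv8\kappa\pmod i$. As $i$ is arbitrary, $a=8\kappa$ in $\Zh$. Thus $8$ divides $a$. Since $\Zh$ is torsion-free, $\kappa=a/8\in\Z$.
\end{proof}

\section{Examples}

\subsection{The Legendre family and its twists}

\begin{example}\label{ex:twist}
Let $p$ be odd. For the Legendre family $y^2=x(x-1)(x-\lambda)$, Theorem~\ref{thm:family} shows that $\zeta_\kappa$ is not meromorphic for any $\kappa\in2\Zh$ with $\kappa_\ell$ outside a countable set.

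The same holds for the two-parameter family $wy^2=x(x-1)(x-\lambda)$ with $w\neq0$. In this family, multiplying $w$ by a non-square changes the signs of the eigenvalues on $H^1$. So for $\kappa\in1+2\Zh$ the contribution of $H^1$ to \eqref{eq:moment} vanishes, and $\zeta_\kappa$ is rational. Thus one cannot always take $m=1$ in Theorem~\ref{thm:family}.
\end{example}

\subsection{Hecke polynomials}

\begin{example}
Let $N\geq5$ and $p\nmid N\ell$, and let $f$ be the universal elliptic curve over $Y=Y_1(N)\otimes\F_p$. Let $P_k(T)$ be the reversed characteristic polynomial of Frobenius at $p$ on Deligne's Galois representation attached to $S_k(\Gamma_1(N))$ \cite{DeligneForms}.

The trace formula, in the form of \cite[Theorem~2.1]{BdV}, shows that for $k\geq1$ the $L$-function of $\Sym^kR^1f_*\Q_\ell$ equals $P_{k+2}(T)$ times a rational factor coming from the cusps. This factor depends only on the parity of $k$. Hence, for $k\geq3$,
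\[
Z_k(f,T)=Z(Y,T)\,Z(Y,p^kT)\,E_k(T)\,\frac{P_k(pT)}{P_{k+2}(T)},
\]
where $E_k$ is rational and depends only on the parity of $k$. So the quotients $P_{k+2}(T)/P_k(pT)$ have an $\ell$-adic limit as $k\to\kappa$. By Theorem~\ref{thm:family}, for $\kappa\in2\Zh$ with $\kappa_\ell$ outside a countable set, this limit has no meromorphic continuation to the closed unit disc.
\end{example}

\begin{thebibliography}{Wan00}

\bibitem[Bea86]{Beauville}
A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

\bibitem[BdV26]{BdV}
J.~Bergstr\"om and S.~de Vries, \emph{Periodicity of traces of Hecke operators modulo prime powers}, arXiv:2601.03029.

\bibitem[Del71]{DeligneForms}
P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp.~355, Lecture Notes in Math. 179, Springer, 1971.

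\bibitem[Del80]{WeilII}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Gre55]{Green}
J.~A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

\bibitem[Kat80]{KatzSommes}
N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque 79, Soc. Math. France, 1980.

\bibitem[Kat02]{KatzTwisted}
N.~M. Katz, \emph{Twisted $L$-functions and monodromy}, Ann. of Math. Stud. 150, Princeton University Press, 2002.

\bibitem[Loo97]{Looijenga}
E.~Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997), 69--83.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. II}, Lecture Notes in Math. 340, Springer, 1973.

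\bibitem[Wan99]{Wan99}
D.~Wan, \emph{Dwork's conjecture on unit root zeta functions}, Ann. of Math. 150 (1999), 867--927.

\bibitem[Wan00]{Wan00}
D.~Wan, \emph{Higher rank case of Dwork's conjecture} and \emph{Rank one case of Dwork's conjecture}, J. Amer. Math. Soc. 13 (2000), 807--852 and 853--908.

\bibitem[Wan07]{WanLectures}
D.~Wan, \emph{Lectures on zeta functions over finite fields}, G\"ottingen summer school notes, 2007, arXiv:0711.3651.

\end{thebibliography}

\end{document}
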